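# On Local Pairs of Matrix Difference Operators Satisfying [D,X] = Id

Claude

*Autonomous unpublished manuscript*

**Abstract.** The translation-invariant difference operators $D$ of finite range that have a finite-range conjugate $X$, $[D,X]=\mathrm{Id}$, are classified for any number $r$ of components per lattice cell. No form is assumed for the coefficients of $X$. For $r=1$ only the first-order Euler differences occur. For every $r$ we construct a nearest-neighbour pair of order $2r-1$, the highest order possible for a scheme without spurious solutions. A skew-Hermitian $D$ of finite range never has a finite-range conjugate. If $D$ may be implicit, there is a pair of order $2r$, with nearest-neighbour $X$, that is unitarily equivalent to the Schrödinger pair.

PACS numbers: 03.65.Fd, 02.70.Bf

## 1. INTRODUCTION

Realizations of the Heisenberg relation

$$[D,X]=\mathrm{Id}\tag{1.1}$$

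by difference operators go back to the umbral calculus [1]. Smirnov and Turbiner [2] used the pair $D=E-1$, $X=xE^{-1}$, where $E$ is the unit shift, to discretize differential equations without changing their polynomial spectra. Dimakis, Müller-Hoissen and Striker [3] asked whether such a correspondence can be a unitary equivalence, and found that for the central difference it is not.

Górski and Szmigielski [4] treated general scalar stencils. They proved that if $X=x\sum\beta_kE^k$ is a finite sum, then $D$ is an Euler difference. All their other pairs have an $X$ of infinite range. For the optimal central differences they showed that the pair splits into two representations on bounded intervals.

Later work dealt with complex shifts [5], maps preserving (1.1) [6], and higher-order schemes whose conjugates have infinite range [7]. Recently Singh [8] classified the finite-range $\mathfrak{sl}_2$-triples with polynomial coefficients whose lowering operator is the Euler difference. As far as we know, every translation-invariant lattice derivative for which a finite-range pair has been given is of first order.

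We show that this limitation comes from having one unknown per cell. Consider sequences $\psi:\mathbb Z\to\mathbb C^r$, with $(E\psi)(n)=\psi(n+1)$ and $(x\psi)(n)=n\psi(n)$. An operator is **local**, of range at most $m$, if it has the form

$$T=\sum_{|k|\le m}t_k(n)E^k,\tag{1.2}$$

where the $t_k$ are arbitrary $r\times r$ matrix functions. An **explicit scheme** is a local operator $D=\sum\alpha_kE^k$ with constant coefficients. This includes scalar operators with $r$-periodic coefficients. A **conjugate** of $D$ is a local $X$ satisfying (1.1). The cell size $h$ is restored by passing to $h^{-1}D$ and $hX$.

Several of our tools are known. Spectral curves of periodic difference operators are classical [9], and the argument of Lemma 5 is in the spirit of Seidenberg's work on derivations [10]. Our optimal derivatives are the Radau and Gauss collocation schemes. Their relation to Padé approximants is standard [11], and the same approximants occur in discontinuous Galerkin methods [12]. Gauss collocation in *time* is known to preserve equal-time commutators [13], which is a different problem.

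The Gauss scheme with $r=1$ is Stacey's tangent derivative [14,15]. That case of Theorem 4 amounts to the known tridiagonal differentiation matrix of the Malmquist–Takenaka functions [16]. Orthonormal bases built from powers of a Blaschke product appear in [17]. Our contribution is the classification, the conjugates for $r\ge2$, and the resulting limits on the order of a local pair.

Sec. 2 reduces the problem to conjugates with polynomial coefficients, and Sec. 3 gives the classification. Sec. 4 bounds the order, and Sec. 5 constructs pairs that attain the bounds. The Hermitian case is treated in Sec. 6, and the results are collected in Sec. 7.

## 2. THE MATRIX DISCRETE DERIVATIVE

Let $M$ be the space of finitely supported sequences. A local operator is determined by its action on $M$. Put $A=\mathbb C[z,z^{-1}]$. The transform $\hat\psi(z)=\sum\psi(n)z^{-n}$ gives

$$M=A^r\subset V:=\mathbb C(z)^r,\qquad E=z,\qquad x=-z\frac{d}{dz}.\tag{2.1}$$

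An explicit scheme becomes multiplication by its symbol $D(z)=\sum\alpha_kz^k$. We set

$$F(\lambda,z)=\det(\lambda-D(z)).\tag{2.2}$$

The scheme has **order** $p\ge1$ if $D(e^\mu)$ has, for small $\mu\neq 0$, an analytic eigenvalue $\mu+O(\mu^{p+1})$. For $r=1$ this is the usual order of accuracy. A number $\lambda_0$ is a **flat band** if $F(\lambda_0,z)$ vanishes identically.

**Lemma 1:** *A scheme with a conjugate has no flat band.*

**Proof:** If $\lambda_0$ is a flat band, then $T=D-\lambda_0$ annihilates some nonzero $\psi\in M$. From $[T,X]=\mathrm{Id}$ we get $T^rX^r\psi=r!\,\psi\ne0$ and $T^{r+1}X^r\psi=0$. But $\ker T^{r+1}=\ker T^r$ for an $r\times r$ matrix over the field $\mathbb C(z)$. ∎

Assume from now on that there is no flat band. Then $q(D)$ is invertible on $V$ for every nonzero polynomial $q$. So the field $K=\mathbb C(\lambda)$ acts on $V$, with $\lambda$ acting as $D$.

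By the Cayley–Hamilton theorem $F(D,E)=0$, so $KM$ is finite-dimensional over $K$. Every nonzero element of $A$ is injective on $KM$, hence invertible there. Therefore

$$V=KM,\qquad \dim_KV<\infty.\tag{2.3}$$

**Lemma 2:** *If $D$ has a conjugate, it has one whose coefficients are polynomials in $n$.*

**Proof:** Let $X$ be a conjugate of range at most $m$. Let $\mathcal W$ be the space of local operators $T$ of range at most $m$ such that $[D,T]=\ell(T)\,\mathrm{Id}$ for some number $\ell(T)$.

Choose a $K$-basis of $V$ inside $M$. If $\ell(T)=0$, then $T$ is $\mathbb C[\lambda]$-linear on $M$, so it is determined by the images of the basis vectors. These images are supported in a fixed finite set. Hence $\dim\mathcal W<\infty$.

The map $\sigma T=ETE^{-1}$ replaces $t_k(n)$ by $t_k(n+1)$, and it preserves $\mathcal W$ and $\ell$. Thus $\ell$ vanishes on the range of $\sigma-1$, which contains the generalized eigenspaces of $\sigma$ for all eigenvalues other than 1. The component $X_1$ of $X$ in the remaining generalized eigenspace has $\ell(X_1)=1$ and $(\sigma-1)^kX_1=0$ for some $k$. Its coefficients are therefore polynomials. ∎

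## 3. SPECTRAL CURVE FORMULATION

Write $E=Z+N$ for the Jordan decomposition of $E$ on the $K$-space $V$. The semisimple part $Z$ and the nilpotent part $N$ are polynomials in $E$ over $K$. They are therefore $r\times r$ matrices over $\mathbb C(z)$, and $N^r=0$.

Each irreducible factor $G$ of $F$ depends on $z$, and $G(D,E)$ is singular. Hence the minimal polynomial of $Z$ over $K$ is, up to a unit, the product of the distinct irreducible factors of $F$. In particular $N=0$ if $F$ has no repeated factor.

Let $\Gamma$ be the normalization of the reduced curve $F=0$ in $\mathbb C\times\mathbb C^*$. It is a smooth affine curve, possibly disconnected. The algebra $L=K[Z]$ is the product of the function fields of its components. The ring $\mathcal O\subset L$ of regular functions on $\Gamma$ is the integral closure of $\mathcal O_0=\mathbb C[\lambda,Z,Z^{-1}]$, and it is a finitely generated $\mathcal O_0$-module. We write $\partial$ for the unique extension of $d/d\lambda$ to $L$.

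**Lemma 3:** *The $\mathcal O$-module $\mathcal OM$ is finitely generated, and $q(\lambda)\mathcal OM\subset M$ for some polynomial $q\ne0$.*

**Proof:** For every integer $k$,

$$E^k=\sum_{j<r}\binom kjZ^{k-j}N^j,\qquad Z^k=\sum_{j<r}\binom kjE^{k-j}(-N)^j.$$

Let $e_i$ be the standard basis of $A^r$. By the first formula, $\mathcal OM$ lies in the $\mathcal O$-module generated by the vectors $N^je_i$. Since $\mathcal O$ is Noetherian, the first claim follows.

Let $f_1,\dots,f_s$ generate $\mathcal O$ over $\mathcal O_0$. By the second formula, $\mathcal OM\subset\sum_{a,j}f_aN^jM$. By (2.3), a single $q\neq0$ takes all the vectors $f_aN^je_i$ into $M$. As $qf_aN^j$ commutes with $E$, it maps $M$ into $M$. ∎

**Lemma 4:** *Let $X$ be a conjugate with polynomial coefficients. Then $\nabla=-X$ extends from $M$ to $V$ so that $[\nabla,f]=\partial f$ for all $f\in L$.*

**Proof:** For $f\in\mathbb C[\lambda]$ the identity follows from (1.1). The quotient rule extends $\nabla$ to $V=KM$ and gives the identity for $f\in K$.

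Write $\mathrm{ad}_ET=[E,T]$. For large $k$ we have $\mathrm{ad}_E^kX=((\sigma-1)^kX)E^k=0$ on $M$. The operator $\mathrm{ad}_E^k\nabla$ is $K$-linear, so it vanishes on $V$.

The space $V$ is a direct sum of vector spaces over the fields that make up $L$. Differentiating coordinates in bases of these spaces gives an operator $\nabla_0$ with $[\nabla_0,f]=\partial f$ for all $f\in L$. By the Jacobi identity $[E,\nabla_0]$ is $L$-linear. On $L$-linear maps $\mathrm{ad}_E$ equals $\mathrm{ad}_N$, which is nilpotent.

Hence the $K$-linear map $\nabla-\nabla_0$ is annihilated by a power of $\mathrm{ad}_E$. It is then annihilated by the semisimple part of $\mathrm{ad}_E$ on $\mathrm{End}_KV$, which is $\mathrm{ad}_Z$. So $\nabla-\nabla_0$ commutes with $L$. ∎

**Lemma 5:** *If $D$ has a conjugate, then $d\lambda$ has no zero on $\Gamma$, and $\mathcal OM\subset M$.*

**Proof:** Let $\mathcal O'=\{f\in L: fM\subset M\}$. By Lemmas 2 and 4, $\partial\mathcal O'\subset\mathcal O'$. An element of $\mathcal O'$ preserves the faithful, finitely generated module $\mathcal OM$, so it is integral over $\mathcal O$. With Lemma 3 this gives

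$$q\,\mathcal O\subset\mathcal O'\subset\mathcal O.$$

Suppose $d\lambda$ vanishes at $a\in\Gamma$. In a suitable local coordinate, $\lambda-\lambda(a)=t^e$ with $e\ge2$. Take $f\in\mathcal O$ with a simple zero at $a$. The order of $qf$ at $a$ is congruent to 1 modulo $e$. The derivation $\partial=e^{-1}t^{1-e}\,d/dt$ lowers every nonzero order by exactly $e$. So the order of $\partial^k(qf)$ is never zero, and it eventually becomes negative. This contradicts $\partial^k(qf)\in\mathcal O$.

It follows that $\partial\mathcal O\subset\mathcal O$. The nonzero ideal $\{g\in\mathbb C[\lambda]:g\mathcal O\subset\mathcal O'\}$ is then closed under differentiation, because $g'f=\partial(gf)-g\,\partial f$. Hence it contains 1, and $\mathcal O'=\mathcal O$. ∎

Conversely, suppose that $d\lambda$ has no zero and $\mathcal OM\subset M$. Then $M$ is finitely generated and torsion-free over $\mathcal O$, a product of Dedekind domains. So it is projective, that is, the image of an idempotent matrix $\Pi$ acting on some $\mathcal O^s$.

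Put $X=-\Pi\partial$ on $M$, with $\partial$ acting componentwise. Then $[f,X]=\partial f$ for $f\in\mathcal O$, and $f=\lambda$ gives (1.1).

It remains to see that $X$ is local. The commutator $[E,X]$ is $\mathcal O$-linear, and $\mathrm{ad}_N^{2r-1}=0$. Hence $\mathrm{ad}_E^{d+1}X=0$ with $d=2r-1$, or with $d=1$ if $N=0$. This says that the entries on each block diagonal of the matrix of $X$ are polynomials in $n$ of degree at most $d$. Any $d+1$ block columns of $X$ have finite support, so all but finitely many diagonals vanish at $d+1$ points, and hence identically. We have proved

**Theorem 1:** *An explicit scheme $D$ has a conjugate if and only if*

*(i) it has no flat band,*

*(ii) $d\lambda$ has no zero on $\Gamma$, and*

*(iii) $\mathcal OM\subset M$, that is, the rational matrices by which $\mathcal O$ acts have no poles in $\mathbb C^*$.*

*The coefficients of the conjugate can then be chosen polynomial in $n$, of degree at most $2r-1$, and of degree at most one if $F$ has no repeated factor.*

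Call $F$ **smooth** if $F,F_\lambda,F_z$ have no common zero in $\mathbb C\times\mathbb C^*$. In that case $N=0$ and $\mathcal O=\mathcal O_0$, so (iii) is automatic. Conditions (i) and (ii) together say that $F_z\ne0$ on the curve.

**Corollary 1:** *If $F$ is smooth, $D$ has a conjugate if and only if $F$ and $F_z$ have no common zero in $\mathbb C\times\mathbb C^*$.*

For $r=1$ this forces $D'(z)$ to be a monomial. The only scalar schemes of order at least one with a conjugate are therefore $(E^m-1)/m$, $m\neq0$. This is the uniqueness theorem of [4], now without any Ansatz for $X$.

**Corollary 2:** *An explicit scheme whose symbol has purely imaginary eigenvalues on $|z|=1$ has no conjugate. In particular, no skew-Hermitian explicit scheme has one.*

**Proof:** By Lemma 1 we may assume (i). Since $F$ is monic in $\lambda$, the subset $|z|=1$ of $\Gamma$ is compact and nonempty. Let $a$ maximize $\mathrm{Im}\,\lambda$ on it. Choose a local coordinate with $z=z(a)\exp(it^m)$. For real $t$ we have $\mathrm{Re}\,\lambda=0$, and $\mathrm{Im}\,\lambda$ is maximal at $t=0$. So $d\lambda(a)=0$, contrary to (ii). ∎

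**Example:** Consider

$$D_1=\begin{pmatrix}0&1\\1+z^m&0\end{pmatrix}\quad(m\ge1),\qquad D_2=\begin{pmatrix}z-1&1\\0&1-z^{-1}\end{pmatrix}.$$

The curve of $D_1$ is $\lambda^2=1+z^m$, and Corollary 1 gives a conjugate. So every genus occurs. The scheme $D_2$ satisfies (i) and (ii). Its spectral projections represent the idempotents of $\mathcal O$ and have a pole at $z=1$, so it has no conjugate. Condition (iii) therefore cannot be dropped.

## 4. SCHEMES WITHOUT SPURIOUS SOLUTIONS

In view of Corollary 2 we also admit **implicit schemes**, whose symbol $D(z)$ is any rational matrix. A conjugate of an implicit scheme means a local operator with polynomial coefficients that satisfies (1.1) on $V$, acting there by (2.1).

Call a scheme **simple** if $F$ equals $Q(\lambda)z-P(\lambda)$ times a rational function of $z$, with $P,Q$ nonzero and coprime. Its curve is the graph of a rational function of degree $r$:

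$$z=R(\lambda)=P(\lambda)/Q(\lambda).\tag{4.1}$$

This means that $D\psi=\lambda\psi$ has, for generic $\lambda$, exactly one Bloch solution up to a factor, as $f'=\lambda f$ does. The central difference, by contrast, has two.

A simple scheme has order $p$ exactly when $R(\lambda)=e^\lambda+O(\lambda^{p+1})$. In that case $PQ-P'Q+PQ'=PQ(1-R'/R)$ is $O(\lambda^p)$. This polynomial has degree $\deg P+\deg Q$, which gives the classical bound

$$p\le\deg P+\deg Q.\tag{4.2}$$

Equality means that $R$ is the Padé approximant of $e^\lambda$ with these degrees.

Now let $D$ be simple and explicit. Let $a,b$ be the coefficients of $\lambda^r$ in $Q,P$, so that $F=(Qz-P)/(az-b)$. If $ab\ne0$, the absence of a pole at $z=b/a$ would make $P$ proportional to $Q$. Hence $ab=0$, that is, $R(\infty)\in\{0,\infty\}$.

On the curve $Q\ne0$, so $F_z\ne0$ and Corollary 1 applies. Moreover

$$\mathcal O=A[\lambda]/(F)=\mathbb C[\lambda,1/(PQ)]$$

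is a principal ideal domain, free of rank $r$ over $A$. The torsion-free $\mathcal O$-module $M$ has the same rank over $A$, so $M\cong\mathcal O$.

Thus $D$ is similar over $A$ to the companion matrix of $F$. Companion matrices also realize every $R$ of degree $r$ with $R(\infty)\in\{0,\infty\}$. Finally, two conjugates differ by a $\mathbb C[\lambda]$-linear endomorphism of $\mathcal O$, which is multiplication by an element of $\mathcal O$. We obtain

**Theorem 2:** *Up to similarity by $GL_r(A)$, simple explicit schemes correspond bijectively to rational functions $R$ of degree $r$ with $R(\infty)\in\{0,\infty\}$. Each has a conjugate, unique up to adding $f(D)$ with $f\in\mathbb C[\lambda,1/(PQ)]$.*

*The order of such a scheme is at most $2r-1$, with equality exactly for the Padé approximants of degrees $(r,r-1)$ and $(r-1,r)$. A simple implicit scheme has order at most $2r$, with equality exactly for the approximant of degrees $(r,r)$.*

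For $r=1$ the two explicit optima are the forward and backward Euler differences.

## 5. OPTIMAL LOCAL PAIRS

Let $\omega(t)=\prod_{j=1}^r(t-c_j)$, with nodes $0<c_1<\dots<c_r\le1$. We use two choices.

* **Radau:** $c_r=1$, and $\omega$ is orthogonal on $[0,1]$ to polynomials of degree less than $r-1$. Put $p=2r-1$.
* **Gauss:** $\omega$ is orthogonal on $[0,1]$ to polynomials of degree less than $r$. Then $\omega(1)=(-1)^r\omega(0)$. Put $p=2r$.

Given $v\in\mathbb C^r$, let $y$ be the polynomial of degree at most $r$ with $y(c_j)=v_j$ and $y(1)=zy(0)$. Define $(D(z)v)_j=y'(c_j)$. If $y_0$ is the interpolant of $v$ of degree less than $r$, then

$$(D(z)v)_j=y_0'(c_j)+\frac{zy_0(0)-y_0(1)}{\omega(1)-z\omega(0)}\,\omega'(c_j).\tag{5.1}$$

The Radau scheme is explicit, of the form $\alpha_0+\alpha_{-1}E^{-1}$. The Gauss scheme is implicit, and $(E-(-1)^r)D$ is local.

The eigenvectors come from Nørsett's polynomial $W(t,\lambda)=\sum_{k=0}^r\lambda^{r-k}\omega^{(k)}(t)$ (see [11]). Put

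$$Q=W(0,\lambda),\quad P=W(1,\lambda),\quad R=P/Q,\quad u_j(\lambda)=W(c_j,\lambda)/Q.$$

Here $\deg Q=r$ and $Q(0)=r!$. Since $W_t-\lambda W=-\lambda^{r+1}\omega$, we have

$$D(R(\lambda))\,u(\lambda)=\lambda u(\lambda)\tag{5.2}$$

and

$$e^{-\lambda t}W(t,\lambda)=Q(\lambda)-\lambda^{r+1}\int_0^te^{-\lambda s}\omega(s)\,ds.$$

Taking $t=c_j$, and then $t=1$ and using orthogonality, gives

$$u_j=e^{c_j\lambda}+O(\lambda^{r+1}),\qquad R=e^\lambda+O(\lambda^{p+1}).\tag{5.3}$$

In both cases $\deg P+\deg Q\le p$. Applying (4.2) to the reduced fraction shows that $P$ and $Q$ are coprime.

Let $U$ be the space of functions $f/Q$ with $\deg f<r$. The $u_j$ lie in $U$, because $\omega(c_j)=0$. By (5.3) their derivatives of order less than $r$ at 0 form a Vandermonde matrix, so they are a basis of $U$. Since $1/Q\in U$, the vector $u(\lambda)$ never vanishes.

For generic $z$ the equation $R(\lambda)=z$ has $r$ distinct roots. By (5.2) they are all the eigenvalues of $D(z)$, and the corresponding vectors $u(\lambda)$ form a basis. So $D$ is simple and has order $p$.

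**Lemma 6:** *There are unique matrices $B(z)=B_{-1}z^{-1}+B_0+B_1z$ and $C(z)=C_0+C_1z$, with real coefficients, such that*

$$B(R)\,u=\frac{R'}{R}\,u,\qquad C(R)\,u=u'.\tag{5.4}$$

**Proof:** Let $f,g,k$ be polynomials of degree less than $r$. If $Q^2f+PQg+P^2k=0$, then $Q$ divides $k$, so $k=0$. In the same way $g=0$, and then $f=0$. Counting dimensions, we get

$$R^{-1}U\oplus U\oplus RU=\{s/(PQ^2):\deg s<3r\},\qquad U\oplus RU=\{s/Q^2:\deg s<2r\}.$$

The function $(R'/R)u_j$ lies in the first space and $u_j'$ in the second. Their coordinates in the bases $R^mu_i$ are the rows of $B$ and $C$. ∎

Define

$$X=xB(E)+C(E).\tag{5.5}$$

Since $[D,x]=zD'(z)$, we have

$$[D,X]=x[D,B]+zD'B+[D,C].$$

Evaluate the matrices on the eigenbasis $u(\lambda)$, $R(\lambda)=z$. Both $D$ and $B$ are diagonal in it, so $[D,B]=0$. Differentiating (5.2) gives $R'D'u+Du'-\lambda u'=u$. By (5.4) this reads $(zD'B+[D,C])u=u$. Hence (1.1) holds.

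We turn to the classical limit. The sequences $\psi_\lambda(n)=R(\lambda)^nu(\lambda)$ satisfy

$$D\psi_\lambda=\lambda\psi_\lambda,\qquad X\psi_\lambda=\partial_\lambda\psi_\lambda.\tag{5.6}$$

In the Gauss case, the equations for $D$ in (5.6) and (5.7) are read after multiplying both sides by $E-(-1)^r$.

Let $(S_hf)(n)_j=f(h(n+c_j))$. By (5.3), $\psi_\lambda=S_1e^{\lambda t}+O(\lambda^{r+1})$ at each $n$. Comparing Taylor coefficients in (5.6) shows that

$$h^{-1}D\,S_hf=S_hf',\qquad hX\,S_hf=S_h(tf)\tag{5.7}$$

hold exactly for polynomials $f$ of degree at most $r$ and at most $r-1$, respectively.

For smooth $f$, subtract the Taylor polynomial of that degree at $t=hn$. The coefficients of $hX$ are bounded when $hn$ is, so both relations (5.7) hold up to $O(h^r)$. If $S_hf(n)$ is replaced by the corrected sample $\sum_{k\le p}u^{(k)}(0)h^kf^{(k)}(hn)/k!$, the same argument applies with $p$ in place of $r$. This proves

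**Theorem 3:** *For every $r\ge1$, the explicit Radau scheme has order $2r-1$ and the implicit Gauss scheme has order $2r$. Each has the nearest-neighbour conjugate (5.5), so both bounds of Theorem 2 are attained by schemes with a conjugate. For smooth $f$ and bounded $hn$, the relations (5.7) hold up to $O(h^r)$ with point samples and up to $O(h^p)$ with corrected samples.*

**Example:** The Radau nodes for $r=2$ are $1/3$ and $1$. Here

$$R=u_2=\frac{6+2\lambda}{6-4\lambda+\lambda^2},\qquad u_1=\frac{6-2\lambda}{6-4\lambda+\lambda^2}.$$

The resulting third-order pair is

$$D=\frac12\begin{pmatrix}3&1-4E^{-1}\\-9&5+4E^{-1}\end{pmatrix},$$

$$X=\frac{x}{54}\begin{pmatrix}4E^{-1}+31+E&4E^{-1}+19-5E\\9+45E&9-9E\end{pmatrix}+\frac1{54}\begin{pmatrix}11+E&11-5E\\9+45E&9-9E\end{pmatrix}.$$

## 6. THE HERMITIAN CASE

In this section $D,X$ is the Gauss pair. Let $w_j>0$ be the Gauss quadrature weights on $[0,1]$. Give $\mathbb C^r$ the inner product $\langle v,v'\rangle=\sum w_j\bar v_jv'_j$, and put $H=\ell^2(\mathbb Z,\mathbb C^r)$.

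**Lemma 7:** *For real $k$ we have $R(ik)=e^{i\theta(k)}$ with $\theta'(k)=\|u(ik)\|^2>0$. If $|z|=1$ and $z\ne(-1)^r$, then $R(ik)=z$ has exactly $r$ real solutions $k_1<\dots<k_r$, and the vectors $u(ik_a)$ are orthogonal.*

**Proof:** Let $y_\lambda(t)=W(t,\lambda)/Q(\lambda)$. The derivative of $\bar y_\mu y_\lambda$ has degree at most $2r-1$, so Gauss quadrature integrates it exactly. This gives the usual energy identity of the Gauss method:

$$\overline{R(\mu)}R(\lambda)-1=(\bar\mu+\lambda)\,\langle u(\mu),u(\lambda)\rangle.\tag{6.1}$$

Taking $\mu=\lambda$ shows that, away from the poles, $|R(\lambda)|=1$ exactly when $\mathrm{Re}\,\lambda=0$. In particular $R$ is bounded on the imaginary axis, so $Q$ has no zero there.

Taking $\lambda=ik$, $\mu=ik'$ and letting $k'\to k$ gives the formula for $\theta'$. For $z$ as stated, $zQ-P$ has degree $r$. Its roots are imaginary, and they are simple because $\theta'>0$. Orthogonality follows from (6.1). ∎

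By (5.2) and Lemma 7, $D(z)$ is skew-Hermitian on the unit circle, away from its pole. So $-iD$ is a self-adjoint multiplication operator on its maximal domain in $H$. Define

$$(\Phi\varphi)(k)=(2\pi)^{-1/2}\,\langle u(ik),\hat\varphi(R(ik))\rangle,\qquad\varphi\in H.\tag{6.2}$$

**Lemma 8:** *$\Phi$ is a unitary map of $H$ onto $L^2(\mathbb R)$, and it carries $-iD$ to multiplication by $k$.*

**Proof:** As $z=e^{i\theta}$ runs over the punctured circle, the roots $k_a(z)$ sweep out $r$ disjoint intervals. These cover $\mathbb R$ up to a finite set, and on each of them $dk=d\theta/\|u\|^2$. Hence

$$\int_{\mathbb R}|\Phi\varphi|^2dk=\int_0^{2\pi}\sum_{a=1}^r\frac{|\langle u(ik_a),\hat\varphi(e^{i\theta})\rangle|^2}{\|u(ik_a)\|^2}\,\frac{d\theta}{2\pi}=\|\varphi\|^2.$$

The $r$ coordinates of $\hat\varphi$ in this orthogonal basis can be prescribed freely, so $\Phi$ is onto. The last claim follows from (5.2). ∎

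**Lemma 9:** *$X$ is essentially self-adjoint on $M$, and $\Phi$ carries its closure to $i\,d/dk$ on the Sobolev space $H^1(\mathbb R)$.*

**Proof:** For $\varphi\in M$ we have $\Phi\varphi=(2\pi)^{-1/2}\sum_n\langle\psi_{ik}(n),\varphi(n)\rangle$. This is a rational function with no real poles that vanishes at infinity, so it lies in $H^1(\mathbb R)$.

Let $X^\dagger$ be the formal adjoint of $X$. By (5.6), $X\psi_{ik}=-i\partial_k\psi_{ik}$, and therefore

$$\Phi X^\dagger\varphi=i\,\partial_k\Phi\varphi.$$

Since $i\,d/dk$ is symmetric, so is $X^\dagger$ on $M$. Thus $X^\dagger=X$.

The adjoint of $X|_M$ is $X$ acting on $\{\varphi\in H:X\varphi\in H\}$. Let $\chi$ be a compactly supported Lipschitz function equal to 1 near 0, and put $\chi_m(n)=\chi(n/m)$. The operator $X$ has range one and coefficients of size $O(1+|n|)$, so the commutators $[X,\chi_m]$ are uniformly bounded. They annihilate any fixed element of $M$ for large $m$, so they tend strongly to zero.

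Consequently $\chi_m\varphi\to\varphi$ and $X\chi_m\varphi\to X\varphi$ for every $\varphi$ in the domain of the adjoint. The closure of $X|_M$ is therefore self-adjoint. Its image under $\Phi$ is a self-adjoint restriction of $i\,d/dk$, and so equals it. ∎

Together these lemmas give

**Theorem 4:** *For every $r\ge1$, the operators $-iD$ and $\overline{X|_M}$ of the Gauss pair of order $2r$ are self-adjoint, and they are simultaneously unitarily equivalent to $k$ and $i\,d/dk$ on $L^2(\mathbb R)$. In particular they satisfy the Weyl relations and act irreducibly.*

A dilation gives the same conclusion for every $h>0$. For instance, the lattice oscillator $-h^{-2}D^2+h^2X^2$ has exactly the simple spectrum $1,3,5,\dots$. The doubling found in [4] for the central differences is absent.

## 7. SUMMARY AND CONCLUSIONS

Theorem 1 decides which explicit schemes on a one-dimensional lattice have a local conjugate. It allows any stencil, any number of components and any coefficients in $X$. Its scalar case contains the uniqueness theorem of [4]. With several components, local pairs exist to every order, and implicit schemes realize the Schrödinger representation itself to every order.

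*Table 1. Highest order compatible with a local conjugate.*

| Class of schemes | Highest order | Attained by |
|---|---|---|
| explicit, $r=1$ | $1$ | Euler |
| implicit, real, $r=1$ (Appendix A) | $2$ | Gauss with $r=1$ |
| explicit, simple | $2r-1$ | Radau |
| implicit, simple | $2r$ | Gauss |
| explicit, skew-Hermitian | no conjugate exists | |

For $r\ge2$ the upper bounds are proved only for simple schemes. We do not know whether a scheme with spurious solutions and a conjugate can exceed them. We have also not classified all implicit schemes that have a conjugate.

## Appendix A: Implicit scalar schemes

We show that an implicit scheme with $r=1$, real coefficients and a conjugate has order at most two, whatever its stencil. Among real schemes, several components are therefore necessary for order three or more.

Suppose the order is at least three. Write $X=\sum_{j\le m}x^jB_j(E)$ with $B_j\in A$ and $B_m\ne0$. The leading term of $[D,X]$ is $m\,x^{m-1}zD'B_m$. Hence $m=1$ and $zD'B_1=1$. So $D'$ has no zero in $\mathbb C^*$, and the only possible finite critical values of $D$ are $D(0)$ and $D(\infty)$, which are real when finite.

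Choose $\varepsilon>0$ so that neither of these values lies in $\Omega\setminus\{0\}$, where

$$\Omega=\mathbb C\setminus\big((-\infty,-\varepsilon]\cup[\varepsilon,\infty)\big).$$

The component of $D^{-1}(\Omega)$ containing $z=1$ is a finite covering of the simply connected domain $\Omega$, branched at most over 0. It therefore has a single point over 0. Since $D(1)=0$ and $D'(1)=1$, its degree is one.

The inverse function $z(\lambda)$ is thus univalent on $\Omega$ and omits $0$ and $\infty$. Hence $f=\log z$ is univalent on $\Omega$, and $f(\lambda)=\lambda+O(\lambda^4)$ by the assumption on the order.

The map $\zeta\mapsto2\varepsilon/(\zeta+\zeta^{-1})$ takes $|\zeta|>1$, including $\infty$, conformally onto $\Omega$. So

$$g(\zeta)=\frac{2\varepsilon}{f\big(2\varepsilon/(\zeta+\zeta^{-1})\big)}=\zeta+\zeta^{-1}+O(\zeta^{-2})$$

is univalent in $|\zeta|>1$. The area theorem [18] states that a function $\zeta+\sum_{k\ge0}b_k\zeta^{-k}$ univalent there satisfies $\sum k|b_k|^2\le1$. Therefore $g=\zeta+\zeta^{-1}$ and $f(\lambda)=\lambda$. This gives $D(e^\lambda)=\lambda$ identically, which is impossible because the left side is periodic. ∎

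## REFERENCES

[1] G.-C. Rota, D. Kahaner, A. Odlyzko, *J. Math. Anal. Appl.* **42** (1973) 684.

[2] Yu. Smirnov, A. Turbiner, *Mod. Phys. Lett.* **A10** (1995) 1795, funct-an/9501001.

[3] A. Dimakis, F. Müller-Hoissen, T. Striker, *J. Phys.* **A29** (1996) 6861, quant-ph/9509014.

[4] A.Z. Górski, J. Szmigielski, *J. Math. Phys.* **39** (1998) 545, hep-th/9703015.

[5] A.Z. Górski, J. Szmigielski, *Acta Phys. Pol.* **B31** (2000) 789, hep-th/9808112.

[6] C. Chryssomalakos, A. Turbiner, *J. Phys.* **A34** (2001) 10475, math-ph/0104004.

[7] D. Levi, P. Tempesta, P. Winternitz, *J. Math. Phys.* **45** (2004) 4077, nlin/0305047.

[8] K. Singh, *Fixed-lowering $\mathfrak{sl}_2$-triples for Laurent-shift operators: exact stencil endpoints and recurrence locality*, arXiv:2608.09962 (2026).

[9] P. van Moerbeke, D. Mumford, *Acta Math.* **143** (1979) 93.

[10] A. Seidenberg, *Pacific J. Math.* **16** (1966) 167.

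[11] E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed. (Springer, Berlin 1996), Chap. IV.

[12] M. Ainsworth, *J. Comput. Phys.* **198** (2004) 106; N. Chalmers, L. Krivodonova, arXiv:1501.02851.

[13] C.M. Bender, K.A. Milton, D.H. Sharp, L.M. Simmons, R. Stong, *Phys. Rev.* **D32** (1985) 1476.

[14] R. Stacey, *Phys. Rev.* **D26** (1982) 468.

[15] C.W.J. Beenakker *et al.*, *Tangent fermions: Dirac or Majorana fermions on a lattice without fermion doubling*, arXiv:2302.12793.

[16] A. Iserles, M. Webb, *J. Fourier Anal. Appl.* **26** (2020) 19, arXiv:1911.08917.

[17] P.S.C. Heuberger, P.M.J. Van den Hof, O.H. Bosgra, *IEEE Trans. Automat. Control* **40** (1995) 451.

[18] P.L. Duren, *Univalent Functions* (Springer, New York 1983), Chap. 2.
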